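\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\def\eps{\varepsilon}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\T{{\mathbf T}}
\def\Z{{\mathbf Z}}
\def\O{{\mathcal O}}
\def\M{{\mathcal M}}
\def\d{\partial}
\def\<{\langle}
\def\>{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

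\title[A nonlinear adiabatic theorem for arbitrary data]{A Nonlinear Adiabatic Theorem for Arbitrary Data, with Sharp Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For semi-classical nonlinear Schr\"odinger systems with a matrix-valued potential, we prove that separated modes do not exchange mass, for all data of bounded energy. In the defocusing case this holds in every dimension and for every energy-subcritical power, as soon as the coupling constant $\kappa$ goes to zero, however slowly compared with the semi-classical parameter $\eps$. For the one-dimensional cubic equation with a uniform gap, the exchanged mass is $\O((\eps+\kappa)(1+|t|))$. Exact solutions on the circle show that this is optimal: for fixed $\kappa>0$, all the mass can leave an isolated mode in a time of order $1/\kappa$. For the focusing cubic equation on the line, the threshold is $|\kappa|\sim\eps$. We also derive classical limits for strongly nonlinear coherent states and WKB states.
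\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the behavior, as $\eps\to0$, of the system
\begin{equation}\label{eq:NLS}
i\eps\d_t\psi+\frac{\eps^2}{2}\Delta\psi=V(x)\psi+\kappa|\psi|^{2\sigma}\psi,
\quad (t,x)\in\R\times X\quad;\quad \psi_{\mid t=0}=\psi_0 .
\end{equation}
The unknown takes its values in $\C^N$, $|\psi|$ is its Hermitian norm, and $V(x)$ is a Hermitian matrix. The data are normalized in $L^2$, and $\eps\in(0,1]$, $\kappa\in\R$ are \emph{independent} parameters. We take either $X=\R^d$, with $d\ge1$, $\sigma>0$ and $(d-2)\sigma<2$, or $X=\T^d=(\R/2\pi\Z)^d$, with $d\le3$ and $\sigma=1$. The question is whether the eigenspaces of $V$ decouple, as they do in the linear Born--Oppenheimer theory.

\begin{assumption}\label{ass}
$(1)$ The potential is smooth and $V=V_0+W$, where $W$ and all its derivatives are bounded, and $V_0$ is real and diagonal, with bounded derivatives of order at least two. On the torus, $V_0=0$.\\
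$(2)$ Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $V$. For some $\mathcal I\subset\{1,\dots,N\}$,
\[
\mathrm{gap}(x):=\min_{j\in\mathcal I,\ k\notin\mathcal I}|\lambda_j(x)-\lambda_k(x)|>0,\quad\forall x\in X .
\]
We write $\Pi(x)$ for the spectral projector associated with $\{\lambda_j(x),\,j\in\mathcal I\}$, and $\Pi^\perp=1-\Pi$. We speak of the \emph{uniform case} if, in addition, $V_0$ is scalar and nonnegative, and $\inf_X\mathrm{gap}>0$.
\end{assumption}

The potentials of Carles and Fermanian-Kammerer \cite{CF} satisfy $(1)$ and $(2)$. On the data, we only require a bound.

\begin{definition}
For $E>0$, $\mathcal D_E$ is the set of functions $\psi_0$ such that
\[
\|\psi_0\|_{L^2}=1,\qquad
\|x\psi_0\|_{L^2}^2+\|\eps\nabla\psi_0\|_{L^2}^2+|\kappa|\,\|\psi_0\|_{L^{2\sigma+2}}^{2\sigma+2}\le E .
\]
On the torus, the weight $x$ is omitted, here and below. The \emph{effective coupling} is
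\[
\delta=\kappa\ \text{ if }\kappa\ge0,\qquad \delta=|\kappa|\,\eps^{-d\sigma}\ \text{ if }\kappa<0 .
\]
\end{definition}

\begin{example}\label{ex:coherent}
Let $\chi(x)$ be a smooth unit vector in the range of $\Pi(x)$, with $\nabla\chi$ of polynomial growth, and let $a$ be a Schwartz function with $\|a\|_{L^2}=1$. If $|\kappa|=\eps^\alpha$, the coherent state
\begin{equation}\label{eq:coherent}
\psi_0(x)=\eps^{-d/4}a\Big(\frac{x-x_0}{\sqrt\eps}\Big)e^{i\xi_0\cdot(x-x_0)/\eps}\chi(x)
\end{equation}
belongs to $\mathcal D_E$, with $E$ independent of $\eps$, exactly when $\alpha\ge d\sigma/2$. The scaling called critical in \cite{CF0,CF}, for which the envelope equation becomes nonlinear, is $\alpha=1+d\sigma/2$.
\end{example}

Set $\Sigma=\{f\in H^1,\ xf\in L^2\}$ and
\[
e=(1+|\nabla V|^2)|\psi|^2+|\eps\nabla\psi|^2+|\kappa||\psi|^{2\sigma+2}.
\]
The following standard facts are recalled in Appendix~\ref{sec:A}.

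\begin{lemma}\label{lem:exist}
Let $E,T>0$. There are $\delta_0\in(0,1]$ and $C$ such that for $\delta\le\delta_0$ and $\psi_0\in\mathcal D_E$, the solution to \eqref{eq:NLS} belongs to $\mathcal C([-T,T];\Sigma)$ and
\[
\int_X\big(e+|x\psi|^2\big)(t,x)\,dx\le C,\quad |t|\le T.
\]
In the uniform case, $\delta_0$ can be chosen independent of $T$, and $\int_Xe\,dx\le C(V,E)$ for all $t\in\R$. If $\kappa\ge0$, one can take $\delta_0=1$.
\end{lemma}

\subsection{The results}

We denote the mass exchanged between the two groups of modes by
\[
\mathcal T(t)=\Big|\,\|\Pi\psi(t)\|_{L^2}^2-\|\Pi\psi_0\|_{L^2}^2\Big| .
\]
If $\psi_0=\Pi\psi_0$, then $\mathcal T(t)=\|\Pi^\perp\psi(t)\|_{L^2}^2$. Our main result is the following.

\begin{theorem}\label{theo:main}
Let $V$ satisfy Assumption~\ref{ass}, and let $E>0$.\\
$(1)$ For every $T>0$,
\[
\sup_{\psi_0\in\mathcal D_E}\ \sup_{|t|\le T}\mathcal T(t)\longrightarrow0\quad\text{as }\eps+\delta\to0 .
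\]
$(2)$ In the uniform case, there are $\gamma=\gamma(d,\sigma)>0$ and $C$ such that for $\delta\le\delta_0$ and $\psi_0\in\mathcal D_E$,
\[
\mathcal T(t)\le C(\eps+\delta^\gamma)(1+|t|),\quad\forall t\in\R .
\]
\end{theorem}

For $\kappa=0$, this is the adiabatic decoupling of Spohn and Teufel \cite{ST}; see also \cite{Hag,GMMP}. The nonlinear problem was first treated in \cite{CF}, for $d=\sigma=1$, one or two coherent states, $|\kappa|\sim\eps^{3/2}$ and $|t|\lesssim\log\log(1/\eps)$. Hari dealt with coherent states in higher dimensions \cite{Hari} and near an avoided crossing \cite{Hari2}, and WKB states in a Bloch band are studied in \cite{CMS}. These works construct an approximate solution, so they give more information than Theorem~\ref{theo:main} where they apply. They require structured data, and a nonlinear potential $\kappa|\psi|^{2\sigma}$ of size $\O(\eps)$. In Theorem~\ref{theo:main} the data are arbitrary and caustics are allowed. If $\kappa>0$, no relation between $\kappa$ and $\eps$ is needed, and the nonlinear potential may be of order one initially.

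A different nonlinear adiabatic problem is that of a solution which follows a single bound state of a slowly varying Hamiltonian. For this we refer to \cite{Sparber,GG,FJ,BS}.

For the equation of \cite{CF}, we obtain a better rate.

\begin{theorem}\label{theo:1D}
Let $d=\sigma=1$. In the uniform case, there is $C$ such that for $\delta\le\delta_0$, $\psi_0\in\mathcal D_E$ and $t\in\R$,
\[
\mathcal T(t)\le C(1+|t|)\times
\begin{cases}\eps+\kappa&\text{if }\kappa\ge0,\\ \eps+(\kappa/\eps)^4&\text{if }\kappa<0.\end{cases}
\]
\end{theorem}

In particular, for $|\kappa|\sim\eps^{3/2}$, all data of bounded energy decouple as long as $|t|\ll1/\eps$.

The condition $\delta\to0$ cannot be removed. For $g>0$, consider the real symmetric $5\times5$ potential
\begin{equation}\label{eq:Vg}
V=V_g\oplus(V_g-g)\oplus0,\qquad
V_g(x)=g\begin{pmatrix}\cos^2x&\cos x\sin x\\ \cos x\sin x&\sin^2x\end{pmatrix}.
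\end{equation}
Its eigenvalues are the constants $-g$, $0$ and $g$. If $\Pi(x)$ is the projector onto its kernel, we are in the uniform case, on $\R$ as well as on $\T$.

\begin{theorem}\label{theo:fail}
Let $d=\sigma=1$, and let $V$ and $\Pi$ be as above.\\
$(1)$ Let $X=\T$. There are an absolute constant $\kappa_0>0$ and $E=E(g)$ with the following property. For each fixed $\kappa\in(0,\kappa_0g]$, along a sequence $\eps\to0$, there are solutions with data in $\mathcal D_E$ such that
\[
\|\Pi^\perp\psi(t)\|_{L^2}^2=\sin^2(ct)+\O\big(\eps(1+|t|)\big),\qquad
c=\frac{\kappa}{8\pi\sqrt g}\big(1+\O(\kappa/g)\big).
\]
$(2)$ Let $X=\R$ and $\kappa=-\Lambda\eps$, with $\Lambda>\sqrt{8g}$. There are $c,E>0$ and, for all small $\eps$, solutions with data in $\mathcal D_E$ such that
\[
\|\Pi^\perp\psi(t)\|_{L^2}^2=\Big(1-\frac{8g}{\Lambda^2}\Big)\sin^2(ct)+\O\big(\eps(1+|t|)\big).
\]
In both cases, $c$ does not depend on $\eps$.
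\end{theorem}

So the term $\kappa|t|$ in Theorem~\ref{theo:1D} is optimal on the circle, and $|\kappa|\sim\eps$ is the threshold for the focusing equation on the line. The transitions are nonlinear: pairs of particles of the mode $0$ are converted into one particle of each of the modes $\pm g$. A related collisional decay has been observed in spin-orbit coupled condensates \cite{Zhang}.

We finally describe the motion inside a mode, for two families of data. Suppose that $V\Pi=\lambda\Pi$ for a scalar function $\lambda$.

\begin{corollary}\label{cor:coherent}
In the uniform case on $\R^d$, let $\kappa=\eps^\alpha$ with $\alpha>d\sigma/2$, and let $\psi_0$ be given by \eqref{eq:coherent}. Let $(x(t),\xi(t))$ solve $\dot x=\xi$, $\dot\xi=-\nabla\lambda(x)$, with data $(x_0,\xi_0)$. For some $c>0$, as $\eps\to0$,
\[
\sup_{|t|\le c\log\frac1\eps}\Big(\|\Pi^\perp\psi\|_{L^2}+\|(x-x(t))\psi\|_{L^2}+\|(-i\eps\nabla-\xi(t))\psi\|_{L^2}\Big)\longrightarrow0 .
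\]
\end{corollary}

At the threshold $\kappa=1$, the decoupling persists for WKB states as long as the limiting flow is smooth.

\begin{theorem}\label{theo:euler}
In the uniform case, let $V_0=0$, $\kappa=\sigma=1$ and $d\le3$. Let $n\in\mathcal C^1([0,T];H^1\cap W^{1,\infty})$ and $v\in\mathcal C^1([0,T];W^{3,\infty})$ solve
\[
\d_tn+\Div(nv)=0,\qquad \d_tv+v\cdot\nabla v+\nabla n+\nabla\lambda=0 .
\]
There is $C$ such that for all $\psi_0\in\mathcal D_E$, the quantity
\[
\mathcal R(t)=\|\Pi^\perp\psi\|_{L^2}^2+\big\||\psi|^2-n\big\|_{L^2}^2+\|(-i\eps\nabla-v)\psi\|_{L^2}^2
\]
satisfies $\mathcal R(t)\le C(\mathcal R(0)+\eps)$ on $[0,T]$.
\end{theorem}

For scalar equations, such limits are proved in \cite{Grenier,LZ}.

\begin{remark}
The exponent $\gamma$ given by \eqref{eq:gamma} is not meant to be optimal. The solutions of Theorem~\ref{theo:fail}~$(1)$ extend to $\T^d$ as functions of $x_1$, but we have no defocusing counterexample on $\R^d$. Our proofs use that the nonlinear potential is scalar.
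\end{remark}

\subsection{Strategy of the proof of Theorem~\ref{theo:main}}

When $U=\kappa|\psi|^{2\sigma}$ is much larger than $\eps$, comparing $\psi$ with an approximate solution costs a factor $\exp(t\|U\|_{L^\infty}/\eps)$. We therefore work only with observables of the exact solution.

Since $U$ commutes with $\Pi$, the time derivative of $\|\Pi\psi\|_{L^2}^2$ is the same off-diagonal current as in the linear case. As usual in adiabatic theory \cite{Kato,ST}, one writes it as a commutator with $V$ and integrates by parts in time. This produces a term containing $\eps\nabla U$, which is not small, and in general is not even controlled by the energy. In Section~\ref{sec:corrector}, we replace the derivative in the corrector by an average of translations. The error is then bounded by the interaction energy of a locally averaged density.

It remains to show that this interaction energy is small on average in time. For $\kappa>0$, this is an effect of the pressure. In Section~\ref{sec:density}, we quantify it by Serre's method of compensated integrability \cite{Serre}. As noted in \cite{Serre}, the mass-momentum tensor of a Schr\"odinger equation is not positive, so the method does not apply directly. We use it at a scale above which the nonlinear pressure absorbs the quantum pressure. The loss incurred in returning to smaller scales is acceptable precisely when $(d-2)\sigma<2$.

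Theorems~\ref{theo:1D} and \ref{theo:fail} are proved in Sections~\ref{sec:1D} and \ref{sec:fail}, and the classical limits in Section~\ref{sec:classical}.

\begin{notation}
The inner products $(\cdot,\cdot)$ of $\C^N$ and $\<\cdot,\cdot\>$ of $L^2$ are linear in the first argument, and $\|\cdot\|$ is the $L^2$ norm in space. We set
\[
P=-i\eps\nabla,\qquad \rho=|\psi|^2,\qquad U=\kappa\rho^\sigma,\qquad q=2\sigma+2,\qquad f_z(x)=f(x+\eps z).
\]
We only consider positive times, since $\bar\psi(-t)$ solves \eqref{eq:NLS} with potential $\bar V$. In Sections~\ref{sec:corrector}--\ref{sec:1D}, the implicit constants depend on $\psi$ and $T$ only through a bound for $\int e\,dx$ on $[-1,T+2]$. They do not depend on $\eps\le1$ or $|\kappa|\le1$.
\end{notation}

\section{The corrector}\label{sec:corrector}

A matrix $M(x)$ is \emph{off-diagonal} if $\Pi M\Pi=\Pi^\perp M\Pi^\perp=0$. Such a matrix can be written $M=i[V,B]$, with $B$ off-diagonal (Appendix~\ref{sec:B}). In particular,
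\begin{equation}\label{eq:Bk}
M_k:=\d_k\Pi=i[V,B_k],
\end{equation}
where $B_k$ is smooth, Hermitian and off-diagonal. In the uniform case, $M_k$ and $B_k$ are bounded with all their derivatives.

\begin{lemma}
Let $B\in\mathcal C^1([0,T];W^{2,\infty})$ be matrix-valued, with $M=i[V,B]$ bounded. For $z\in\R^d$,
\begin{equation}\label{eq:key}
\begin{aligned}
\eps\frac{d}{dt}\<B\psi_z,\psi\>={}&\<M\psi_z,\psi\>+\eps\<\psi_z,\mathcal B\psi\>\\
&-i\<B(V_z-V)\psi_z,\psi\>-i\<(U_z-U)B\psi_z,\psi\>,
\end{aligned}
\end{equation}
where $\mathcal B=\d_tB^*+\frac12(P\cdot\nabla B^*+\nabla B^*\cdot P)$.
\end{lemma}

\begin{proof}
Since $\psi$ is continuous in $\Sigma$ and $\mathcal C^1$ in $\Sigma'$, we may differentiate. The equations for $\psi$ and $\psi_z$ give
\[
i\eps\frac d{dt}\<B\psi_z,\psi\>
=\Big\<\big(i\eps\d_tB+[B,\tfrac12P^2+V]+B(V_z-V)+(U_z-U)B\big)\psi_z,\psi\Big\> .
\]
We conclude with $[B,V]=iM$ and $[B,P^2]=i\eps(P\cdot\nabla B+\nabla B\cdot P)$.
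\end{proof}

The last two terms of \eqref{eq:key} vanish for $z=0$. Thus, if $B(x)\in W^{2,\infty}$ is Hermitian and commutes with $V$,
\begin{equation}\label{eq:flux}
\frac d{dt}\<B\psi,\psi\>=\sum_{k=1}^d\RE\<(\d_kB)P_k\psi,\psi\> .
\end{equation}
For $0<r\le1$, let $\varrho(t,x)$ be the mean value of $\rho(t)$ on the ball of center $x$ and radius $\eps r$.

\begin{proposition}\label{prop:corrector}
Suppose that $B(x)$ and $M=i[V,B]$ belong to $W^{2,\infty}$. For $1\le k\le d$ and $0<r\le1$,
\[
\Big|\int_0^T\<MP_k\psi,\psi\>dt\Big|\lesssim(\eps+r)(1+T)
+\frac{T^{1-1/q}}{r}\Big(|\kappa|\int_0^T\!\!\int_X\varrho^{\sigma+1}\Big)^{1/q}.
\]
\end{proposition}

\begin{proof}
Let $|z|\le1$. We have $\|\psi_z-\psi\|\le|z|\|P\psi\|$. Since $\nabla^2V$ is bounded, we also have $|V_z-V|\lesssim\eps|z|(1+|\nabla V|_z)$. Subtract from \eqref{eq:key} the same identity for $z=0$, and integrate in time:
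\begin{equation}\label{eq:diff}
\int_0^T\<M(\psi_z-\psi),\psi\>dt=i\int_0^T\<(U_z-U)B\psi_z,\psi\>dt+\O\big(\eps|z|(1+T)\big).
\end{equation}
Plancherel's formula yields
\[
|\<\psi_z-\psi-iz\cdot P\psi,M^*\psi\>|\le\tfrac12|z|^2\|P\psi\|\|PM^*\psi\|\lesssim|z|^2 .
\]
After a change of variable in the term containing $U_z$, we infer
\[
\Big|\int_0^T\<M\,z\cdot P\psi,\psi\>dt\Big|\lesssim|z|(\eps+|z|)(1+T)
+|\kappa|\int_0^T\!\!\int_X|\psi|^{q-1}\big(|\psi_z|+|\psi_{-z}|\big).
\]
We multiply the integral on the left by $z_k/r^2$, and average over $|z|\le r$. The average of $z_jz_k/r^2$ is $1/(d+2)$ if $j=k$, and zero otherwise. The average of $|\psi_{\pm z}|$ is at most $\varrho^{1/2}$. H\"older's inequality and the bound $|\kappa|\int|\psi|^q\lesssim1$ give the result.
\end{proof}

\section{Non-concentration of the density}\label{sec:density}

\begin{proposition}\label{prop:density}
For $0<\kappa\le1$ and $0<r\le1$,
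\[
\kappa\int_0^T\!\!\int_X\varrho^{\sigma+1+1/d}\lesssim(1+T)\,r^{-1}\kappa^{-1/q}.
\]
\end{proposition}

The proof relies on the local conservation laws. With
\[
J_k=\RE(P_k\psi,\psi),\qquad S_{jk}=\RE(P_j\psi,P_k\psi),\qquad p=\frac{\sigma}{\sigma+1}\kappa\rho^{\sigma+1},
\]
they read, in the sense of distributions,
\begin{equation}\label{eq:laws}
\d_t\rho+\Div J=0,\qquad
\d_tJ+\Div S+\nabla p=\frac{\eps^2}4\nabla\Delta\rho-((\nabla V)\psi,\psi).
\end{equation}
The matrix $A=\left(\begin{smallmatrix}\rho&J^T\\ J&S\end{smallmatrix}\right)$ is nonnegative, as the real part of a Gram matrix. The next lemma is the transport argument of \cite{Serre}, in the form we need.

\begin{lemma}\label{lem:serre}
Let $G\in L^1(\R^{1+d})$ take its values in the nonnegative symmetric matrices of size $1+d$. Suppose that $\int G:\nabla^2\theta\le\Gamma$ for every smooth convex function $\theta$ such that $|\nabla\theta|\le1$ and all the derivatives of $\nabla\theta$ are bounded. Then $\int(\det G)^{1/d}\le C_d\Gamma^{1+1/d}$.
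\end{lemma}

\begin{proof}
Let $f\ge0$ be bounded and compactly supported, with integral equal to the volume of the unit ball. We transport $f$ to the Lebesgue measure on this ball. By the theorems of Brenier \cite{Brenier} and McCann \cite{McCann}, there is a convex, $1$-Lipschitz function $\theta$ on $\R^{1+d}$ whose Alexandrov Hessian satisfies $\det\nabla^2\theta=f$ almost everywhere on $\{f>0\}$. Its mollifications are admissible, and their Hessians converge almost everywhere to $\nabla^2\theta$. By the arithmetic-geometric inequality and Fatou's lemma,
\[
(d+1)\int(f\det G)^{1/(d+1)}\le\int G:\nabla^2\theta\le\Gamma .
\]
The lemma follows from the duality between $L^{d+1}$ and $L^{1+1/d}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Functions on the torus are regarded as periodic functions on $\R^d$. We cover $[0,T]\times X$ by the unit cubes $(j,k)+[0,1]^{1+d}$, where $j$ is an integer in $[0,T]$ and $k\in\Z^d$. On the torus, finitely many $k$ suffice. The numbers
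\[
\mathbf e_{j,k}=\int_{j-1}^{j+2}\!\int_{\R^d}\exp(-\<x-k\>)\,e(t,x)\,dx\,dt
\]
satisfy $0<\mathbf e_{j,k}\lesssim1$ and $\sum\mathbf e_{j,k}\lesssim1+T$. It is therefore enough to bound the contribution of each cube by $Cr^{-1}\kappa^{-1/q}\mathbf e_{j,k}$. We write the proof for $(j,k)=(0,0)$, and set $\mathbf e=\mathbf e_{0,0}$.

Let $\zeta(t,x)=\zeta_0(t)\exp(-\<x\>)$, where $\zeta_0\in\mathcal C_c^\infty((-1,2);[0,1])$ equals one on $[0,1]$. Define
\begin{equation}\label{eq:ell}
h=\eps r,\qquad \ell=\eps\,(\kappa\mathbf e^\sigma)^{-1/q},\qquad \varphi(x)=c_d\,\ell^{-d}\exp(-\<x/\ell\>),
\end{equation}
with $\int\varphi=1$. Note that $h\lesssim\ell$, $|\d_x^\alpha\zeta|\lesssim\zeta$ and $|\d_x^\alpha\varphi|\lesssim\ell^{-|\alpha|}\varphi$. Below, $*$, $\nabla$ and $\Delta$ act in $x$ only.

\smallbreak\noindent\emph{Step 1: a Morawetz inequality for all convex weights.}
Let $\theta_0(t,x)$ be as in Lemma~\ref{lem:serre}, and let $\theta=\varphi*\theta_0$. This function is convex and $1$-Lipschitz. Since $\Delta\theta_0\ge0$,
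\[
|\nabla^2\theta|\lesssim\Delta\theta,\qquad|\nabla\Delta\theta|\lesssim\ell^{-1}\Delta\theta,\qquad|\Delta^2\theta|\lesssim\ell^{-2}\Delta\theta .
\]
Test the two equations \eqref{eq:laws} against $\zeta\d_t\theta$ and $\zeta\nabla\theta$ respectively, and add them. The force term is $\O(\mathbf e)$, and so are the terms of the left hand sides where a derivative falls on $\zeta$. Hence
\[
\iint\zeta\big(A:\nabla_{t,x}^2\theta+p\Delta\theta\big)
=\frac{\eps^2}4\iint\rho\,\Delta\Div(\zeta\nabla\theta)+\O(\mathbf e).
\]
We have
\[
\Delta\Div(\zeta\nabla\theta)=\zeta\Delta^2\theta+3\nabla\zeta\cdot\nabla\Delta\theta+\Delta\zeta\,\Delta\theta+2\nabla^2\zeta:\nabla^2\theta+\nabla\Delta\zeta\cdot\nabla\theta,
\]
which is bounded by $C\zeta(1+\Delta\theta+\ell^{-2}\Delta\theta)$. Integrations by parts give
\[
\iint\zeta\Delta\theta\lesssim1,\qquad
\eps^2\iint\zeta\rho\Delta\theta\le\eps^2\iint|\nabla(\zeta\rho)|\lesssim\mathbf e .
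\]
For the remaining term, Young's inequality and the choice of $\ell$ yield
\[
C\frac{\eps^2}{\ell^2}\rho\le\frac p2+C'\kappa^{-1/\sigma}\Big(\frac\eps\ell\Big)^{q/\sigma}=\frac p2+C'\mathbf e .
\]
We conclude that
\begin{equation}\label{eq:convex}
\iint\zeta\Big(A:\nabla_{t,x}^2\theta+\frac p2\Delta\theta\Big)\lesssim\mathbf e .
\end{equation}

\smallbreak\noindent\emph{Step 2: an estimate at scale $\ell$.}
Set $\tilde\rho=\varphi*(\zeta\rho)$, $\tilde p=\varphi*(\zeta p)$ and
\[
G=\varphi*(\zeta A)+\tfrac12\tilde p\,\diag(0,1,\dots,1).
\]
The left hand side of \eqref{eq:convex} equals $\iint G:\nabla^2_{t,x}\theta_0$. Since $\varphi*(\zeta A)\ge0$, the Schur complement formula gives $\det G\ge\tilde\rho\,(\tilde p/2)^d$. By Lemma~\ref{lem:serre},
\begin{equation}\label{eq:scaleell}
\iint\zeta p\;\varphi*\big(\tilde\rho^{1/d}\big)=\iint\tilde p\,\tilde\rho^{1/d}\lesssim\mathbf e^{1+1/d}.
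\end{equation}

\smallbreak\noindent\emph{Step 3: return to scale $h$.}
Let $(t,x)\in[0,1]^{1+d}$ and $|y-x|\le h$. On the ball $B(x,h)$ we have $\zeta\gtrsim1$. If $|y'-y|\le\ell$, this ball is contained in $B(y',C\ell)$, so $\tilde\rho(t,y')\gtrsim(h/\ell)^d\varrho(t,x)$. Therefore
\[
\varrho(t,x)^{1/d}\lesssim\frac\ell h\,\varphi*\big(\tilde\rho^{1/d}\big)(t,y).
\]
By Jensen's inequality, $\kappa\varrho(t,x)^{\sigma+1}$ is bounded by a constant times the mean value of $\zeta p$ on $B(x,h)$. Multiplying these two bounds, integrating and using \eqref{eq:scaleell}, we get
\[
\kappa\iint_{[0,1]^{1+d}}\varrho^{\sigma+1+1/d}\lesssim\frac\ell h\,\mathbf e^{1+1/d}
=r^{-1}\kappa^{-1/q}\,\mathbf e^{1+\frac1d-\frac\sigma q}.
\]
The condition $(d-2)\sigma<2$ means that $\sigma/q<1/d$. As $\mathbf e\lesssim1$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Set
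\begin{equation}\label{eq:gamma}
\beta=\frac{2-(d-2)\sigma}{q(d\sigma+1)}\in(0,1),\qquad\gamma=\frac\beta{2q+1}.
\end{equation}
We claim that
\begin{equation}\label{eq:small}
|\kappa|\int_0^T\!\!\int_X\varrho^{\sigma+1}\lesssim(1+T)\,r^{-1}\delta^\beta .
\end{equation}
If $\kappa>0$, interpolate between $\int_0^T\!\int\varrho=T$ and Proposition~\ref{prop:density}. With $\vartheta=d\sigma/(d\sigma+1)$, this gives the bound $C(1+T)r^{-\vartheta}\kappa^{1-\vartheta(1+1/q)}$, and $1-\vartheta(1+1/q)=\beta$. If $\kappa\le0$, the Jensen and Gagliardo--Nirenberg inequalities give $|\kappa|\int\varrho^{\sigma+1}\le|\kappa|\int\rho^{\sigma+1}\lesssim\delta$. This proves \eqref{eq:small}.

We insert \eqref{eq:small} in Proposition~\ref{prop:corrector} and choose $r=\delta^\gamma$ (if $\delta=0$, we let $r\to0$):
\begin{equation}\label{eq:current}
\Big|\int_0^T\<MP_k\psi,\psi\>dt\Big|\lesssim(\eps+\delta^\gamma)(1+T).
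\end{equation}
In the uniform case, the constant does not depend on $T$, by Lemma~\ref{lem:exist}. Point $(2)$ follows from \eqref{eq:flux} with $B=\Pi$, \eqref{eq:Bk} and \eqref{eq:current}.

For point $(1)$, we may assume $X=\R^d$. Let $\phi_L=\phi(\cdot/L)$, where $L\ge1$ and $\phi\in\mathcal C_c^\infty(\R^d;[0,1])$ equals one near the origin. By Lemma~\ref{lem:exist}, $\<(1-\phi_L)\Pi\psi,\psi\>\le C_TL^{-2}$. Moreover, $\d_k(\phi_L\Pi)=i[V,\phi_LB_k]+\O(1/L)$ in $L^\infty$. We apply \eqref{eq:flux} to $\phi_L\Pi$ and \eqref{eq:current} to $\phi_LM_k$, and find
\[
\sup_{0\le t\le T}\mathcal T(t)\le\frac{C_T}L+C_{T,L}(\eps+\delta^\gamma).
\]
It remains to let $\eps+\delta\to0$, and then $L\to\infty$.
\end{proof}

\section{The one-dimensional cubic equation}\label{sec:1D}

In this section we prove Theorem~\ref{theo:1D}. We write $D=\eps\d_x$, and let $B=B_1$ be given by \eqref{eq:Bk}. Note that $\|\rho\|_{L^\infty}\lesssim1/\eps$. Dividing \eqref{eq:diff} by $z$, letting $z\to0$ and using \eqref{eq:flux}, we obtain
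\begin{equation}\label{eq:start}
\mathcal T(T)\lesssim\eps(1+T)+|\kappa|\Big|\int_0^T\!\!\int_Xb\,D\rho\Big|,\qquad b=(B\psi,\psi).
\end{equation}
The theorem follows from \eqref{eq:start} and the next two lemmas, since $|\kappa|\le\eps$ when $\kappa<0$. The first lemma is a version of the interaction Morawetz estimate of \cite{PV,CGT}. Set
\[
Z=\sup_{z\in\R}\int_0^T\|D(\psi_z\otimes\bar\psi)\|^2dt,\qquad\kappa_-=\max(-\kappa,0).
\]

\begin{lemma}
We have $Z\lesssim(1+T)(1+\kappa_-^3\eps^{-4})$.
\end{lemma}

\begin{proof}
Let $s$ be the bounded odd function whose derivative is the Dirac mass if $X=\R$, and the Dirac mass minus $1/(2\pi)$ if $X=\T$. The quantity
\[
I(t)=\iint s(x-y)\big(J_z(x)\rho(y)-\rho_z(x)J(y)\big)dx\,dy
\]
is $\O(1)$. By \eqref{eq:laws},
\[
\dot I=\int\Big(S_z\rho+\rho_zS-2J_zJ+\frac12D\rho_z\,D\rho\Big)+\int(p_z\rho+\rho_zp)+\O(1),
\]
where $\O(1)$ accounts for the force and for the constant $1/(2\pi)$. This is justified by mollifying $s$, because $\rho$ is bounded and continuous, $S,p\in L^1$ and $J,D\rho\in L^2$. Since $(D\psi,\psi)=\frac12D\rho+iJ$, the first integrand equals $|D(\psi_z\otimes\bar\psi)|^2$. Hence
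\[
Z\lesssim1+T+\kappa_-\int_0^T\|\rho\|_{L^\infty}^2dt .
\]
As $\|\rho\|_{L^1}=1$, we have $\|\rho\|_{L^\infty}\lesssim1+\|\d_x\rho\|^{2/3}$. Thus
\[
Z\lesssim1+T+\kappa_-\eps^{-4/3}T^{1/3}Z^{2/3}.
\]
Since $Z$ is finite, Young's inequality concludes.
\end{proof}

The integral in \eqref{eq:start} contains one derivative, whereas $Z$ contains two. The missing one is obtained by using the gap a second time.

\begin{lemma}
We have $\big|\int_0^T\!\int b\,D\rho\big|\lesssim1+T+Z$.
\end{lemma}

\begin{proof}
We write $\simeq$ for equality up to $\O(1+T+Z)$. Let $R=(1-D^2)^{-1}$ and $K=D^2R=R-1$. Since $Rf=\frac12\int e^{-|z|}f_z\,dz$, there are finite real measures $\mu,\nu$ on $\R$, independent of $\eps$, such that
\[
Kf=\int f_z\,d\mu(z),\qquad DRf=\int f_w\,d\nu(w).
\]
Call \emph{bilinear} a function whose components are linear combinations of those of $\psi_z\otimes\bar\psi_w$, with fixed coefficients in $W^{1,\infty}$. Such a function satisfies $\int_0^T\|Df\|^2dt\lesssim T+Z$, uniformly in $z$ and $w$. Since $1=R-K$, we have, for $f$ and $\tilde f$ bilinear,
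\begin{equation}\label{eq:insert}
\int_0^T\<Df,\tilde f\>dt=\int_0^T\big(\<DRf,\tilde f\>+\<KDf,D\tilde f\>\big)dt\simeq\int_0^T\<DRf,\tilde f\>dt .
\end{equation}
In particular, $\iint b\,D\rho\simeq\iint b\,DR\rho$.

Since $B$ is off-diagonal, $B=i[V,\tilde B]$, where $\tilde B$ is Hermitian and bounded with all its derivatives. Set $\phi=\tilde B\psi$, $\tilde b=(\psi,\phi)$ and $\tilde J=\IM(D\psi,\phi)$. Equation \eqref{eq:NLS} gives
\[
b=\eps\d_t\tilde b+D\tilde J-\eps\RE\big((\d_x\tilde B)P\psi,\psi\big).
\]
We multiply by $DR\rho$ and integrate by parts, using $\eps\d_t\rho=-DJ$ and the bound $\|DR\rho\|_{L^\infty}\lesssim1/\eps$:
\[
\iint b\,DR\rho\simeq\iint\big(\tilde b\,KJ-\tilde J\,K\rho\big)=\int d\mu(z)\iint\big(\tilde bJ_z-\tilde J\rho_z\big).
\]
Now
\[
\tilde bJ_z-\tilde J\rho_z=-\IM\big(D(\psi\otimes\bar\psi_z),\phi\otimes\bar\psi_z\big),
\]
and by \eqref{eq:insert} we may again replace $D$ with $DR$. Finally,
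\begin{align*}
\int\big\<DR(\psi\otimes\bar\psi_z),\phi\otimes\bar\psi_z\big\>d\mu(z)
&=\iint d\mu(z)\,d\nu(w)\int_X(\psi_w,\phi)\,(\psi,\psi_w)_z\,dx\\
&=\int d\nu(w)\int_X(\psi_w,\phi)\,K(\psi,\psi_w)\,dx\\
&=-\int d\nu(w)\int_XD(\psi_w,\phi)\;RD(\psi,\psi_w)\,dx .
\end{align*}
Both $(\psi_w,\phi)$ and $(\psi,\psi_w)$ are bilinear, so the time integral of the last expression is $\O(T+Z)$.
\end{proof}

\section{Nonlinear transitions}\label{sec:fail}

We now prove Theorem~\ref{theo:fail}. Suppose that $(u_1,u_2)$ is an orthonormal basis of a space which is invariant under a self-adjoint operator $H$. Then the density $|e^{-isH}u_1|^2+|e^{-isH}u_2|^2$ does not depend on $s$, a fact which is familiar in mean-field models of fermions. We use it to build solutions whose density is stationary and whose polarization is not.

\subsection{Solutions with a stationary density}

Let $Y=\R$ or $Y=\R/L\Z$. Let $\mathcal U$ be the space of real, even, continuous functions on $Y$, vanishing at infinity if $Y=\R$, with the supremum norm. Suppose that for some $U_0\in\mathcal U$, the operator $-\frac12\d_y^2+U_0$ has an even eigenfunction $f_1$ and an odd eigenfunction $f_2$, real and normalized. Suppose also that each of the eigenvalues $\omega_1,\omega_2$ is isolated and simple in its parity class. These objects extend to smooth functions $f_j[U]\in H^2$ and $\omega_j[U]$ of $U$ near $U_0$.

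\begin{proposition}\label{prop:exact}
Let $\mu\ne0$ and $\mu'/\mu\ge0$. Suppose that $\omega_2-\omega_1=g$, that $U_0$ is a fixed point of
\[
\Phi(U)=(\mu+\mu')f_1[U]^2+\mu f_2[U]^2,
\]
and that $1-\Phi'(U_0)$ is invertible on $\mathcal U$. Set $c=\int_Yf_1f_2'$. For small $\eps$, Equation~\eqref{eq:NLS} with potential \eqref{eq:Vg}, $\sigma=1$ and coupling $\mu$ has a solution $\Psi$ such that $|\Psi|^2$ is a function of $x/\eps\in Y$ only, and
\[
\frac1\eps\int_{\eps Y}|\Psi|^2dx=2+\frac{\mu'}\mu,\qquad
\frac1\eps\int_{\eps Y}|\Pi^\perp\Psi|^2dx=2\sin^2(ct)+\O\big(\eps(1+|t|)\big).
\]
\end{proposition}

\begin{proof}
Let $\Omega=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that $V_g(x)=e^{x\Omega}\diag(g,0)e^{-x\Omega}$. Put $s=t/\eps$ and $y=x/\eps$. The function $e^{x\Omega}u(s,y)$ solves the linear equation with potential $V_g(x)+U(x/\eps)$ if and only if
\[
i\d_su=H(\eps,U)u,\qquad H(\eps,U)=-\tfrac12(\d_y+\eps\Omega)^2+\diag(g,0)+U .
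\]
The operator $H(\eps,U)$ is self-adjoint on $L^2_{\rm even}(Y)\oplus L^2_{\rm odd}(Y)$. On this space, $\omega_2$ is an isolated double eigenvalue of $H_0=H(0,U_0)$, with eigenvectors $u_1^0=(f_1,0)$ and $u_2^0=(0,f_2)$. For $(\eps,U)$ near $(0,U_0)$, let $\mathcal P(\eps,U)$ be the corresponding Riesz projector, of rank two. Let $(u_1,u_2)$ be the Gram--Schmidt orthonormalization of $(\mathcal Pu_1^0,\mathcal Pu_2^0)$. These functions depend smoothly on $(\eps,U)$ in $H^2$. Hence
\[
\Phi(\eps,U)=\mu\big(|u_1|^2+|u_2|^2\big)+\mu'f_1[U]^2
\]
is a smooth map with values in $\mathcal U$, and $\Phi(0,\cdot)=\Phi$. It is even in $\eps$, because the sum $|u_1|^2+|u_2|^2$ depends only on $\mathcal P$, and $\diag(1,-1)$ conjugates $H(\eps,U)$ to $H(-\eps,U)$. The implicit function theorem provides a fixed point $U_\eps$ of $\Phi(\eps,\cdot)$ which is smooth and even in $\eps$. In particular, $U_\eps=U_0+\O(\eps^2)$.

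From now on $U=U_\eps$, and we set
\[
\Psi=\Big(e^{x\Omega}e^{-isH}u_2,\ \ e^{igs}e^{x\Omega}e^{-isH}u_1,\ \ (\mu'/\mu)^{1/2}e^{-is\omega_1[U_\eps]}f_1[U_\eps]\Big).
\]
This function solves the linear equation with potential $V(x)+U_\eps(x/\eps)$. Moreover, $\mu|\Psi|^2=\Phi(\eps,U_\eps)=U_\eps$ at all times. So $\Psi$ is an exact solution of the nonlinear equation.

We have $u_j=u_j^0+\O(\eps)$ in $H^2$ and $(H_0-\omega_2)u_j^0=0$. Therefore
\[
\<(H-\omega_2)u_j,u_k\>=-\eps\<\Omega\,\d_yu_j^0,u_k^0\>+\O(\eps^2).
\]
The matrix of $H$ in the basis $(u_1,u_2)$ is thus $\omega_2+\eps c\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)+\O(\eps^2)$. For $\{j,k\}=\{1,2\}$, this gives
\[
e^{-is(H-\omega_2)}u_j=\cos(ct)\,u_j^0-i\sin(ct)\,u_k^0+\O\big(\eps(1+|t|)\big)\quad\text{in }L^2(Y).
\]
In the frame $e^{x\Omega}$, the projector $\Pi^\perp$ selects the first component of the first block and the second component of the second block. The result follows.
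\end{proof}

\subsection{The defocusing case}

Start with $L=2\pi$ and $\mu'=0$. Let $f_1[U]$ and $f_2[U]$ be the continuations, for $U$ near zero, of $\pi^{-1/2}\cos y$ and $\pi^{-1/2}\sin3y$. For small $\mu$, the map $\Phi$ is a contraction near zero. Its fixed point depends smoothly on $\mu$, and
\[
U_0=\frac\mu\pi(\cos^2y+\sin^23y)+\O(\mu^2),\qquad\omega_2-\omega_1=4+\O(\mu).
\]
Since $[\d_y,-\frac12\d_y^2+U_0]=U_0'$,
\begin{align*}
(\omega_2-\omega_1)c=\int f_1f_2U_0'
&=\frac\mu{2\pi^2}\int_0^{2\pi}(\sin2y+\sin4y)(3\sin6y-\sin2y)\,dy+\O(\mu^2)\\
&=-\frac\mu{2\pi}+\O(\mu^2).
\end{align*}
Define $k>0$ by $k^2(\omega_2-\omega_1)=g$. The dilation $U_0\mapsto k^2U_0(k\,\cdot)$, $f_j\mapsto k^{1/2}f_j(k\,\cdot)$ changes $(L,\mu,\omega_j,c)$ into $(2\pi/k,k\mu,k^2\omega_j,kc)$, and Proposition~\ref{prop:exact} then applies.

If $k/\eps$ is an integer, $\Psi$ is $2\pi$-periodic and $\|\Psi\|_{L^2(\T)}^2=2k$. Thus $\psi=\Psi/\|\Psi\|$ solves \eqref{eq:NLS} with
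\[
\kappa=2k^2\mu=\frac{2g\mu}{\omega_2-\omega_1}=\frac{g\mu}2\big(1+\O(\mu)\big).
\]
By continuity, $\kappa/g$ takes all values in some interval $(0,\kappa_0]$. The frequency of the transitions is
\[
k|c|=\frac{k\mu}{8\pi}\big(1+\O(\mu)\big)=\frac\kappa{8\pi\sqrt g}\big(1+\O(\kappa/g)\big).
\]
For small $\eps$, we have $\|\eps\d_x\psi_0\|^2\lesssim g$ and $\kappa\int\rho^2\le\|U_\eps\|_{L^\infty}\lesssim g$. This proves the first point of Theorem~\ref{theo:fail}.

\subsection{The focusing case}

Since $\Lambda^2>8g$, there are $\eta_1>\eta_2>0$ such that $2(\eta_1+\eta_2)=\Lambda$ and $\eta_1^2-\eta_2^2=2g$. By Lemma~\ref{lem:soliton}, Proposition~\ref{prop:exact} applies on $Y=\R$ with $\mu=-2\eta_2$ and $\mu'=-2(\eta_1-\eta_2)$, and $c>0$. Then $\psi=\Psi/\|\Psi\|$ solves \eqref{eq:NLS} with $\kappa=\eps(2\mu+\mu')=-\Lambda\eps$. The amplitude of the transitions is
\[
\frac{2\mu}{2\mu+\mu'}=\frac{4\eta_2}\Lambda=1-\frac{8g}{\Lambda^2}.
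\]
It remains to check that the data lie in a fixed set $\mathcal D_E$. The functions $u_j$ and $f_1[U_\eps]$ are bounded in $H^2$. They are also bounded in $L^2(y^2dy)$: we have $yf_j\in L^2$, and the commutators of $y$ with the Riesz projectors are uniformly bounded, by the resolvent formula. This completes the proof of Theorem~\ref{theo:fail}.

\section{Classical limits}\label{sec:classical}

We combine the above estimates with the modulated energy method \cite{Brenier2,LZ}. Set $m(t)=\|\Pi^\perp\psi\|^2$, and let $\mathcal H$ be the conserved energy \eqref{eq:energy}. The matrix $V-\lambda$ is bounded with all its derivatives. From $(V-\lambda)\Pi=0$ we get
\begin{equation}\label{eq:HF}
|\<(V-\lambda)\psi,\psi\>|\lesssim m,\qquad\Pi\,\nabla(V-\lambda)\,\Pi=0 .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:coherent}]
Let
\[
\M=\frac12\|(P-\xi(t))\psi\|^2+\frac12\|(x-x(t))\psi\|^2+\frac\kappa{\sigma+1}\int\rho^{\sigma+1}.
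\]
Then $\M(0)\lesssim\eps+\eps^{\alpha-d\sigma/2}$, and
\[
\M+\<(V-\lambda)\psi,\psi\>=\mathcal H-\xi(t)\cdot\int J+\int\Big(\frac{|\xi(t)|^2+|x-x(t)|^2}2-\lambda\Big)\rho .
\]
By \eqref{eq:laws}, the time derivative of this quantity is
\[
\int\big(x-x(t)-\nabla\lambda(x)+\nabla\lambda(x(t))\big)\cdot\big(J-\xi(t)\rho\big)+\<\xi(t)\cdot\nabla(V-\lambda)\psi,\psi\> .
\]
The first term is $\O(\M)$. Since $\lambda$ is bounded from below, $\xi(t)$ is bounded, and the second term is $\O(\sqrt m)$ by \eqref{eq:HF}. Theorem~\ref{theo:main} gives $m\lesssim(\eps+\eps^{\alpha\gamma})(1+t)$. By Gronwall's lemma, $\M+m\lesssim\eps^{\gamma'}e^{Ct}$ for some $\gamma'>0$, which proves the corollary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:euler}]
Let now $\M=\frac12\|(P-v)\psi\|^2+\frac12\|\rho-n\|^2$, so that
\[
\M+\<(V-\lambda)\psi,\psi\>=\mathcal H-\int v\cdot J+\int\Big(\frac{|v|^2}2-n-\lambda\Big)\rho+\frac12\int n^2 .
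\]
By \eqref{eq:laws} and the equations for $(n,v)$, the time derivative of this quantity is
\begin{multline*}
-\sum_{j,k}\int\d_jv_k\RE\big((P_j-v_j)\psi,(P_k-v_k)\psi\big)-\frac12\int(\rho-n)^2\Div v\\
+\frac{\eps^2}4\int\rho\,\Delta\Div v+\<v\cdot\nabla(V-\lambda)\psi,\psi\> .
\end{multline*}
In the last term, the diagonal blocks contribute $\O(m)$, by \eqref{eq:HF}. The off-diagonal part contributes $\O(\eps)$ after integration in time, by \eqref{eq:key} with $z=0$. Thus
\begin{equation}\label{eq:M}
\M(t)\lesssim\mathcal R(0)+\eps+m(t)+\int_0^t\mathcal R .
\end{equation}

By \eqref{eq:flux}, $\dot m=-\sum_k\RE\<M_kP_k\psi,\psi\>$. Fix $k$, let $z$ be the $k$-th vector of the canonical basis, and set $F(s)=\<M_ke^{-isv_k}\psi_{sz},\psi\>$ for $0\le s\le1$. Then $F'(0)=i\<M_k(P_k-v_k)\psi,\psi\>$. An integration by parts gives
\[
F''(s)=-\<M_ke^{-isv_k}(P_k-v_k)\psi_{sz},(P_k-v_k)\psi\>+\O(\eps)=\O(\mathcal R+\eps).
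\]
Hence $F'(0)=F(1)-F(0)+\O(\mathcal R+\eps)$. By \eqref{eq:key} without translation, the time integrals of $F(0)$ and $\<v_kM_k\psi,\psi\>$ are $\O(\eps)$. For $F(1)$, we use \eqref{eq:key} with $B=e^{-iv_k}B_k$. Altogether,
\[
\Big|\int_0^t\<M_kP_k\psi,\psi\>\Big|\lesssim\eps+\int_0^t\Big(\mathcal R+\|\rho_z-\rho\|\,\big\|(B_k\psi_z,\psi)\big\|\Big).
\]
Clearly $\|\rho_z-\rho\|^2\lesssim\mathcal R+\eps^2$. Set $\rho^\perp=|\Pi^\perp\psi|^2$. Since $B_k$ is off-diagonal,
\[
|(B_k\psi_z,\psi)|^2\lesssim\rho_z\rho^\perp+\rho\rho_z^\perp+\eps^2\rho\rho_z .
\]
For any translation $w$, writing $\rho_w=n_w+(\rho-n)_w$ gives
\[
\int\rho_w\rho^\perp\le Cm+\mathcal R^{1/2}\|\rho^\perp\|.
\]
As $\rho^\perp\le\rho$, the case $w=0$ shows that $\|\rho^\perp\|^2\lesssim\mathcal R$. Consequently, we have $\|(B_k\psi_z,\psi)\|^2\lesssim\mathcal R+\eps^2$, and
\[
m(t)\lesssim m(0)+\eps+\int_0^t\mathcal R .
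\]
Together with \eqref{eq:M} and Gronwall's lemma, this proves the theorem.
\end{proof}

\appendix

\section{The Cauchy problem and the energy bounds}\label{sec:A}

For fixed $\eps$, the local theory is that of the scalar equation. On $\R^d$, local in time Strichartz estimates hold for the diagonal potential $V_0$ by \cite{Fujiwara}, and $W\psi$ is treated as a source term. The usual fixed point argument \cite{Cazenave,Carles} gives a unique maximal solution which is continuous in $\Sigma$, with $\psi$, $x\psi$ and $\nabla\psi$ locally in the Strichartz spaces. On $\T^d$, one uses the estimates of \cite{Bourgain} instead. The solution exists as long as its norm in $\Sigma$ is bounded. It conserves the mass and the energy
\begin{equation}\label{eq:energy}
\mathcal H=\frac12\|P\psi\|^2+\<V\psi,\psi\>+\frac\kappa{\sigma+1}\int\rho^{\sigma+1}.
\end{equation}
In both settings, $|\psi|^{2\sigma+1}|\nabla\psi|$ is integrable on compact time intervals, so \eqref{eq:laws} follows from \eqref{eq:NLS} by mollification.

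\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Suppose first that $\kappa\ge0$. Conservation of energy gives
\[
\|P\psi\|^2+\kappa\int\rho^{\sigma+1}\lesssim1+\|x\psi\|^2.
\]
Since $\big|\frac d{dt}\|x\psi\|^2\big|\le2\|x\psi\|\|P\psi\|$, Gronwall's lemma yields the bound on $[-T,T]$. In the uniform case, the energy bounds $\|P\psi\|$, $\kappa\int\rho^{\sigma+1}$ and $\int V_0\rho$ for all times. Besides, $|\nabla V_0|^2\lesssim V_0$, because $V_0\ge0$ has a bounded Hessian.

If $\kappa<0$, the same arguments apply as long as $|\kappa|\int\rho^{\sigma+1}\le E+1$, and give $\|P\psi\|\le C_0$. The Gagliardo--Nirenberg inequality then gives
\[
|\kappa|\int\rho^{\sigma+1}\le C\delta(1+C_0)^{d\sigma},
\]
which is less than one if $\delta\le\delta_0$. A continuity argument concludes.
\end{proof}

\section{Off-diagonal matrices}\label{sec:B}

Near a given point $x$, choose a contour which encloses the eigenvalues $\lambda_j(x)$, $j\in\mathcal I$, and no other one. If $M$ is off-diagonal, the formulas
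\[
\Pi=\frac1{2\pi i}\oint(w-V)^{-1}dw,\qquad
B=-\frac1{2\pi}\oint(w-V)^{-1}[\Pi,M](w-V)^{-1}dw
\]
give the projector and the unique off-diagonal solution of $i[V,B]=M$, as one checks in a basis of eigenvectors. By uniqueness, $B$ is Hermitian if $M$ is. The formulas show that $\Pi$ is smooth, and that $B$ is as regular as $M$.

In the uniform case, $V$ can be replaced by $W$, and the contour can be chosen of bounded length, at a fixed distance from the spectrum. Then all the derivatives of $\Pi$ are bounded, and $M\mapsto B$ is bounded in every $W^{k,\infty}$. Finally, differentiating $\Pi^2=\Pi$ shows that $\d_k\Pi$ is off-diagonal.

\section{Non-degeneracy of the two-soliton potential}\label{sec:C}

\begin{lemma}\label{lem:soliton}
Let $\eta_1>\eta_2>0$ and $2g=\eta_1^2-\eta_2^2$. The assumptions of Proposition~\ref{prop:exact} hold on $Y=\R$, for a suitable $U_0$, with
\[
\Phi(U)=-2\eta_1f_1[U]^2-2\eta_2f_2[U]^2,\qquad\omega_j=-\eta_j^2/2.
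\]
Moreover, $c>0$.
\end{lemma}

The potential $U_0$ is the even reflectionless potential with two bound states. The explicit solution and the first integrals used below are classical; see for instance \cite{FGL}.

\begin{proof}
Write $c_j=\cosh\eta_jy$ and $s_j=\sinh\eta_jy$, and set
\[
\tau=\eta_1c_1c_2-\eta_2s_1s_2>0,\qquad Q_1=\sqrt{2g}\,\frac{\eta_1c_2}\tau,\qquad Q_2=\sqrt{2g}\,\frac{\eta_2s_1}\tau .
\]
From $\tau'=2gs_1c_2$, one finds $|Q|^2=Q_1^2+Q_2^2=(\log\tau)''$ and
\begin{equation}\label{eq:ODE}
Q_j''+2|Q|^2Q_j=\eta_j^2Q_j,\qquad j=1,2 .
\end{equation}
Integrating the identities
\[
2g\Big(\frac{s_1c_2}\tau\Big)'=Q_1^2+Q_2^2,\qquad 2g\Big(\frac{c_1s_2}\tau\Big)'=\frac{\eta_2}{\eta_1}Q_1^2+\frac{\eta_1}{\eta_2}Q_2^2
\]
gives $\int Q_j^2=2\eta_j$. So $U_0=-|Q|^2$ is a fixed point of $\Phi$, with $f_j=Q_j/\sqrt{2\eta_j}$. Since $[y,-\frac12\d_y^2+U_0]=\d_y$, we have $c=g\int yf_1f_2>0$.

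The operator $\Phi'(U_0)$ is compact on $\mathcal U$, because the differential of $f_j[U]$ takes its values in $H^2$ and $f_j$ vanishes at infinity. It is thus enough to show that $\dot U=\Phi'(U_0)\dot U$ implies $\dot U=0$. Let $\dot f_j$ and $\dot\omega_j=-\eta_j\dot\eta_j$ be the derivatives of $f_j[U]$ and $\omega_j[U]$ in the direction $\dot U$. Set
\[
\dot Q_j=\sqrt{2\eta_j}\,\dot f_j,\qquad w=\dot Q-\dot\eta_1\d_{\eta_1}Q-\dot\eta_2\d_{\eta_2}Q,
\]
where $g$ is regarded as a function of $\eta$ in the derivatives of $Q$. We have $\dot U=-2Q\cdot\dot Q$. Hence $w$ solves the linearization of \eqref{eq:ODE} with $\eta$ fixed. It belongs to $H^2$, $w_1$ is even and $w_2$ is odd.

The system \eqref{eq:ODE} has the two first integrals
\[
G_j=(Q_j')^2+Q_j^2\big(|Q|^2-\eta_j^2\big)-\frac{(-1)^j}{2g}(Q_1Q_2'-Q_2Q_1')^2 .
\]
Their differentials along $w$ are constant in $y$ and vanish at infinity, so they are zero. At $y=0$, on the plane $Q_1'=Q_2=0$, with coordinates $a=Q_1(0)$ and $b=Q_2'(0)$,
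\[
G_1=a^2\Big(a^2-\eta_1^2+\frac{b^2}{2g}\Big),\qquad G_2=b^2\Big(1-\frac{a^2}{2g}\Big).
\]
For our solution, $ab\ne0$ and both parentheses vanish. So $dG_2=0$ gives $w_1(0)=0$, and then $dG_1=0$ gives $w_2'(0)=0$. By uniqueness for the linearized system, $w=0$.

Finally, the normalization of $f_j[U]$ gives
\[
0=2\int Q_j\dot Q_j=\dot\eta\cdot\nabla_\eta\int Q_j^2=2\dot\eta_j .
\]
Therefore $\dot Q=0$, and $\dot U=0$.
\end{proof}

\end{document}
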